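\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\ee{{\mathcal E}}
\def\nn{{\mathcal N}}
\def\bb{{\mathcal B}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\step}[2]{\vskip4pt\noindent{\it #1 step.} {\sl #2}\vskip3pt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[A one-sided Beurling-H\"ormander theorem]{A one-sided
Beurling-H\"ormander theorem and the critical growth of Beurling's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Demange and Jaming characterized Hermite functions on $\R^d$ by the
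integrability of $|f(x)\widehat f(y)|e^{2\pi|\scal{x,y}|}$ against a negative
power of $1+\norm x+\norm y$. We remove the absolute value from the exponent,
allow any orthogonal transformation between $x$ and $y$, and find all
solutions. We then determine how fast the integral $K_f(\lambda)$ of
$|f(x)\widehat f(y)|e^{2\pi\lambda\scal{x,y}}$ may grow as $\lambda\to1$ while
still forcing $f$ to be a Gaussian times an entire function of smaller growth.
Polynomial growth was known to suffice in the two-sided case. We prove that
square integrability of $\log\log K_f$ suffices, and that this is optimal.
\end{abstract}

\keywords{Uncertainty principles; Beurling's theorem; Hermite functions;
Bargmann transform; entire functions}
\subjclass{42B10; 32A15}
\maketitle

\section{Introduction and Notations.}

Among the statements which prevent a function and its Fourier transform from
both being small, that of Beurling has a special feature: it prescribes no
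rate of decay for either function, and constrains only their product. We write
$\scal{z,w}=\sum z_jw_j$ for $z,w\in\C^d$, and $\norm z$ for the Euclidean
norm. The Fourier transform on $\R^d$ is normalized by
$$
\widehat f(y)=\int_{\R^d}f(x)e^{-2i\pi\scal{x,y}}dx .
$$
Beurling's theorem, whose proof was published by H\"ormander \cite{Ho}, is the
case $d=1$, $N=0$ of the following result from \cite{BDJ}.

\medskip
{\bf The Bonami-Demange-Jaming theorem.} For $f\in L^2(\R^d)$ and $N\geq0$,
the condition
\begin{equation}\label{BDJ}
\iint_{\R^d\times\R^d}\frac{|f(x)||\widehat f(y)|}{(1+\norm x+\norm y)^N}
e^{2\pi|\scal{x,y}|}dxdy<+\infty
\end{equation}
holds exactly when $f(x)=P(x)e^{-\pi\scal{Ax,x}}$, with $A$ real symmetric
positive definite and $P$ a polynomial of degree $<\frac{N-d}2$.
\medskip

We relax (\ref{BDJ}) in two directions. Throughout the paper, $U$ is a fixed
real orthogonal $d\times d$ matrix, the main example being $U=I$. Our first
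result is that the absolute value in the exponent is not needed.

\begin{theorem}[One-sided Beurling-H\"ormander type]\label{thA}
Let $f\in L^2(\R^d)$ and $N\geq0$. Then
\begin{equation}\label{oneside}
\iint_{\R^d\times\R^d}\frac{|f(x)||\widehat f(y)|}{(1+\norm x+\norm y)^N}
e^{2\pi\scal{Ux,y}}dxdy<+\infty
\end{equation}
if and only if
\begin{equation}\label{form}
f(x)=P(x)e^{-\pi\scal{Ax,x}+2\pi\scal{c-iUc,x}},
\end{equation}
where $A$ is a real symmetric positive definite matrix which commutes with
$U$, $c\in\R^d$, and $P$ is a polynomial of degree $<\frac{N-d}2$.
\end{theorem}

Thus $N\leq d$ still forces $f=0$. For $N>d$, the part of (\ref{oneside})
where $\scal{Ux,y}\leq0$ converges for every $f\in L^2$, so the hypothesis
bears on one half of $\R^d\times\R^d$ only. The solutions with $c\neq0$ are
specific to the one-sided problem. Taking $U=I$ and $U=-I$ together forces
$c=0$ and gives back the theorem of \cite{BDJ}.

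Our second aim is to go beyond polynomial weights. For $0<\lambda<1$, set
$$
K_f(\lambda)=\iint_{\R^d\times\R^d}|f(x)||\widehat f(y)|
e^{2\pi\lambda\scal{Ux,y}}dxdy .
$$
The closest earlier results concern the two-sided integral, with
$|\scal{x,y}|$ in place of $\scal{Ux,y}$. Garg and Thangavelu \cite{GT},
adapting an argument of Demange \cite{De}, proved that $f$ is a polynomial
times a Gaussian when this integral is $O((1-\lambda)^{-N})$. Gao \cite{Ga}
obtained this for $d=1$ by developing the Mellin transform method of Hedenmalm
\cite{He}. As shown in \cite{GT}, this hypothesis is equivalent to (\ref{BDJ})
up to the value of $N$. We prove that a Gaussian factor persists under doubly
exponential growth.

Let $\ee$ be the space of entire functions $G$ on $\C^d$ such that
$\log^+|G(z)|=o(\norm z^2)$ at infinity. For $0<\rho<2$, let $\ee_\rho$ be the
subspace where $\log^+|G(z)|=O(\norm z^\rho)$, and let $\ee_0$ be the space of
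polynomials.

\begin{theorem}[Log-log type]\label{thB}
Let $f\in L^2(\R^d)$. Assume that, for some $\lambda_0\in[\frac12,1)$,
\begin{equation}\label{loglog}
\int_{\lambda_0}^1\bigl(\log^+\log^+K_f(\lambda)\bigr)^2d\lambda<+\infty .
\end{equation}
Then $f(x)=P(x)e^{-\pi\scal{Ax,x}}$, where $P\in\ee$ and $A$ is a real
symmetric positive definite matrix which commutes with $U$.
\end{theorem}

In particular, $f$ and $\widehat f$ both have Gaussian decay. Condition
(\ref{loglog}) is the exact threshold, in every dimension, and even if
$\scal{Ux,y}$ is increased to $\norm x\norm y$.

\begin{theorem}[Optimality]\label{thC}
Let $M$ be a finite nondecreasing function on $(0,1)$ such that
$M(\lambda)\geq\exp\bigl((1-\lambda)^{-2}\bigr)$ and
$\int_0^1(\log\log M(\lambda))^2d\lambda=+\infty$. There is a nonzero radial
function $f\in L^2(\R^d)$ such that
$$
\iint_{\R^d\times\R^d}|f(x)||\widehat f(y)|e^{2\pi\lambda\norm x\norm y}dxdy
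\leq M(\lambda)\qquad(0<\lambda<1),
$$
and which decays faster than every Gaussian. It is not of the form given in
Theorem~\ref{thB}.
\end{theorem}

The lower bound on $M$ is harmless, since $\exp((1-\lambda)^{-2})$ itself
satisfies (\ref{loglog}). As an example, the estimate
$K_f(\lambda)\leq C\exp\exp\bigl((1-\lambda)^{-\alpha}\bigr)$ forces a
Gaussian factor if and only if $\alpha<\frac12$. To our knowledge, Theorems
\ref{thB} and \ref{thC} are new even for the two-sided integral on the line.
Below the threshold, the growth of $K_f$ measures that of $P$.

\begin{corollary}\label{corD}
Let $f\in L^2(\R^d)$, $N\geq0$, and $0<\rho<2$ with $\rho\neq1$. As
$\lambda\to1$,
\begin{itemize}
\item[$(i)$] $K_f(\lambda)=O\bigl((1-\lambda)^{-N/2}\bigr)$ if and only if $f$
has the form (\ref{form}) with $P$ a polynomial of degree $\leq\frac{N-d}2$;
\item[$(ii)$] $\log^+K_f(\lambda)=O\bigl((1-\lambda)^{-\rho/(2-\rho)}\bigr)$
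if and only if $f$ has the form (\ref{form}) with $P\in\ee_\rho$.
\end{itemize}
\end{corollary}

Let us mention some related work. Garg and Thangavelu asked whether finiteness
of the two-sided integral for one $\lambda<1$ implies exponential decay of the
Hermite coefficients, which amounts to Gaussian decay of $f$ and $\widehat f$.
By Theorem \ref{thC} and Hardy's theorem, finiteness for all $\lambda<1$ is
not enough, and Theorem \ref{thB} gives the growth under which the answer is
positive. Neyt, Toft and Vindas \cite{NTV} treat non-polynomial weights in
Hardy's theorem. There the matrix $A$ is part of the hypothesis, whereas its
existence is the main point of Theorem \ref{thB}. Separate conditions on $f$
and $\widehat f$ are also the subject of Nazarov's half-line versions of the
theorems of Hardy and Morgan \cite{Na}, and of the recent optimality results
of Neyt \cite{Ne}. The extensions to distributions in \cite{De} go in a
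direction that we do not pursue.

Section \ref{main} contains the proofs of Theorems \ref{thA} and \ref{thB}. In
Section \ref{appl} we derive Corollary \ref{corD} and a statement for weights
that are not even. Theorem \ref{thC} is proved in Section \ref{opt}.

\section{The one-sided theorem and the log-log theorem.}\label{main}

The proofs rest on two propositions: the first tests the candidates, and the
second shows that there are no others. We shall often use the following
formula. If $Z$ is real symmetric positive definite, $G\in\ee$ and
$w\in\C^d$, then
\begin{equation}\label{gauss}
\int_{\R^d}G(x)e^{-\pi\scal{Zx,x}+2\pi\scal{x,w}}dx
=\widetilde G(w)e^{\pi\scal{Z^{-1}w,w}},
\end{equation}
where $\widetilde G(w)=\int G(x+Z^{-1}w)e^{-\pi\scal{Zx,x}}dx$. This is a
change of variable for real $w$, and both sides are entire. The map
$G\mapsto\widetilde G$ visibly preserves $\ee$, each $\ee_\rho$, the degree of
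polynomials, and the set of products $Pe^\ell$ with $P\in\ee_\rho$ and $\ell$
linear.

\begin{proposition}\label{elem}
Let $f(x)=P(x)e^{-\pi\scal{Ax,x}+2\pi\scal{c+ib,x}}$, where $b,c\in\R^d$,
$P\in\ee_\rho\setminus\{0\}$, and $A$ is real symmetric positive definite and
commutes with $U$.
\begin{itemize}
\item[$(i)$] If $0\leq\rho<1$ and
$|f(x)\widehat f(y)|e^{2\pi\scal{Ux,y}-\alpha(\norm x+\norm y)}$ is integrable
for every $\alpha>0$, then $b=-Uc$.
\item[$(ii)$] If $b=-Uc$ and $P$ is a polynomial of degree $n$, then
(\ref{oneside}) holds if and only if $2n<N-d$.
\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{gauss}),
$|\widehat f(y)|=|P^\sharp(y)|e^{-\pi\scal{A^{-1}y,y}+2\pi\scal{A^{-1}b,y}}$
with $P^\sharp\in\ee_\rho\setminus\{0\}$, of the same degree as $P$ if
$\rho=0$. Put $y=UAx+t$. Since $AU=UA$,
\begin{equation}\label{square}
\scal{Ax,x}+\scal{A^{-1}y,y}-2\scal{Ux,y}=\scal{A^{-1}t,t}.
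\end{equation}
With $\eta=2\pi(c+U^{-1}b)$ and $R_t(x)=P(x)P^\sharp(UAx+t)$, we get
\begin{equation}\label{ident}
|f(x)\widehat f(y)|e^{2\pi\scal{Ux,y}}
=|R_t(x)|\,e^{\scal{\eta,x}}\,e^{-\pi\scal{A^{-1}t,t}+2\pi\scal{A^{-1}b,t}}.
\end{equation}

$(i)$ Suppose that $\eta\neq0$. Taking $\alpha$ small, we find $t$ such that
$R_t(x)e^{\scal{\eta,x}-\norm\eta\norm x/4}$ is integrable. In polar
coordinates, we then find a unit vector $\xi$ with
$\scal{\eta,\xi}>\norm\eta/2$ such that $H(\zeta)=R_t(\zeta\xi)$ is not
identically $0$ and $\int_1^\infty|H(r)|e^{\norm\eta r/4}dr<\infty$. So
$H(\zeta)H(-\zeta)$ has exponential type $0$ and is integrable on $\R$. It
vanishes by the Paley-Wiener theorem, a contradiction.

$(ii)$ Here $\eta=0$. The bound $|R_t(x)|\leq C(1+\norm x)^{2n}(1+\norm t)^n$
gives convergence when $2n<N-d$. For each $t$, the polynomial $R_t$ has degree
exactly $2n$, so $|R_t(x)|\geq c_t\norm x^{2n}$ for large $x$ in some open
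cone. Hence the integral in $x$ diverges when $2n\geq N-d$.
\end{proof}

To a function which satisfies (\ref{loglog}) we attach, for $t\geq0$,
\begin{equation}\label{omega}
\omega(t)=\inf_{\lambda_0\leq\lambda<1}
\bigl(\log^+K_f(\lambda)+2\pi(1-\lambda)t\bigr),\qquad
\Omega(t)=\int_1^\infty\frac{\omega(ts)}{s^2}ds .
\end{equation}
Both functions are nonnegative, nondecreasing and concave. Moreover
$\omega\leq\Omega$, and $\Omega(kt)\leq k\Omega(t)$ for $k\geq1$.

\begin{proposition}\label{deep}
Let $f\in L^2(\R^d)$ satisfy (\ref{loglog}). Then
$f(x)=P(x)e^{-\pi\scal{Ax,x}}$ with $P$ and $A$ as in Theorem \ref{thB}.
Suppose in addition that $\omega(t)=O(t^{\rho/2})$ with $0<\rho<2$,
$\rho\neq1$, or that $\omega(t)=O(\log t)$ and $\rho=0$. Then $P=P_1e^\ell$,
with $P_1\in\ee_\rho$ and $\ell$ a complex linear form.
\end{proposition}

Three lemmas prepare the proof. The first compensates for the lack of symmetry
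of the weight.

\begin{lemma}\label{moments}
Let $f\in L^2(\R^d)$, $\lambda>0$ and $N\geq0$. If
$|f(x)\widehat f(y)|e^{2\pi\lambda\scal{Ux,y}}(1+\norm x+\norm y)^{-N}$ is
integrable, then so are $f(x)e^{R\norm x}$ and $\widehat f(y)e^{R\norm y}$,
for every $R$.
\end{lemma}

\begin{proof}
Assume that $f\neq0$. The set $D$ of those $\eta\in\R^d$ for which
$f(x)(1+\norm x)^{-N}e^{\scal{x,\eta}}$ is integrable is convex. It contains
$2\pi\lambda U^{-1}y$ for almost every $y$ with $\widehat f(y)\neq0$, so it
has positive measure. It suffices to show that $D=\R^d$, the argument for
$\widehat f$ being the same.

If $D\neq\R^d$, then $D$ lies in a half-space, and $\widehat f$ is supported
in a half-space $\{\scal{y,\xi}\leq\gamma\}$, with $\norm\xi=1$. Choose
$\eta\in D$ with $\alpha=\scal{\eta,\xi}\neq0$. For almost every
$x'\in\xi^\perp$, the function $h(t)=f(x'+t\xi)$ is in $L^2(\R)$, has its
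spectrum in $(-\infty,\gamma]$, and
$h_1(t)=|h(t)|(1+|t|)^{-N}e^{\alpha t}$ is integrable. From
$\log|h(t)|\leq h_1(t)+N\log(1+|t|)-\alpha t$ we get
$$
\int_{\alpha t>0}\frac{\log|h(t)|}{1+t^2}dt=-\infty .
$$
A nonzero $L^2$ function with spectrum in a half-line has an absolutely
convergent logarithmic integral (see \cite{HJ}). So $h=0$ for almost every
$x'$, a contradiction.
\end{proof}

The second lemma is a Phragm\'en-Lindel\"of principle at the critical angle.
Poisson majorants of the weight, and restriction to lines with a real
direction, serve a similar purpose in \cite{NTV}.

\begin{lemma}\label{PL}
Assume that $\Omega$ is finite. Let $v$ be plurisubharmonic on $\C^d$, with
$$
v(a+ib)\leq\omega(\norm a^2+\norm b^2)+\pi\min(\norm a^2,\norm b^2)
\qquad(a,b\in\R^d).
$$
Then $v(z)\leq48\,\Omega(\norm z^2)$ on $\C^d$.
\end{lemma}

\begin{proof}
First let $d=1$, and let $h$ be the Poisson integral of $\omega(|t|)$ in the
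upper half-plane. The set $\{|t|\geq|w|\}$ has harmonic measure $\frac12$ at
$w$. Using this, and cutting the integral at $|t|=2|w|$, we get
$$
\tfrac12\omega(|w|)\leq h(w)\leq\omega(2|w|)+\tfrac4\pi\Omega(2|w|)
\leq6\,\Omega(|w|).
$$
Fix an integer $j$ and set $S(w)=v(i^j\sqrt w)-2h(w)$ for $\Im w>0$. This
function is subharmonic. As $\min(a^2,b^2)\leq2a^2b^2/(a^2+b^2)$, it satisfies
$S(w)\leq\frac\pi2(\Im w)^2/|w|$. So $S(w)-\frac\pi2\sin\alpha\,\Im w$ is
nonpositive on the boundary of the sector $\alpha<\arg w<\pi-\alpha$, and at
most $\frac\pi2|w|$ inside. The opening is less than $\pi$, so it is
nonpositive in the sector by the usual Phragm\'en-Lindel\"of principle.
Letting $\alpha\to0$ gives $S\leq0$. Hence $v(\zeta)\leq12\,\Omega(|\zeta|^2)$
in each open quadrant. On the axes this follows from the hypothesis.

For general $d$, we obtain $v(z)\leq12\,\Omega(\norm z^2)$ whenever $z$ is a
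complex multiple of a real vector. For arbitrary $z$, the points
$z+e^{2i\theta}\overline z=2e^{i\theta}\Re(e^{-i\theta}z)$ are of this kind,
with norm at most $2\norm z$. The maximum principle for
$\zeta\mapsto v(z+\zeta\overline z)$ in the unit disc yields
$v(z)\leq12\,\Omega(4\norm z^2)$.
\end{proof}

Next, let $u\in L^1_{loc}(\C^d)$ satisfy $\sup_{B(0,r)}u^+=o(r^k)$, and assume
that its means on the balls $B(0,r)$, $r\geq1$, are bounded below. Since
$|u|=2u^+-u$,
\begin{equation}\label{blow}
r^{-k}u(rz)\to0\quad\mbox{in }L^1_{loc}(\C^d)\mbox{ as }r\to\infty .
\end{equation}
This applies with $k=2$ to $u=\log|G|$, for $G\in\ee\setminus\{0\}$. In
particular, a nonzero function can be written in at most one way as $Ge^Q$
with $G\in\ee$ and $Q$ a quadratic form.

The third lemma is a form of Hadamard's theorem in several variables, of a
kind which goes back to Lelong and Stoll (see \cite{LG}). We prove it because
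we need the uniform estimate (\ref{Qbound}).

\begin{lemma}\label{hadamard}
Let $k\in\{1,2\}$, and let $\Phi$ be entire on $\C^d$, with $\Phi(0)=1$ and
$\log|\Phi(z)|\leq C(1+\norm z^k)$. Let $q_j$ be the homogeneous term of
degree $j$ of $\log\Phi$ at $0$, and let $\nn(r)$ be the mean of $\log|\Phi|$
on the sphere $\norm z=r$. If $\int_0^\infty\nn(t)t^{-k-1}dt<\infty$, there is
a homogeneous polynomial $Q$ of degree $k$ such that
\begin{equation}\label{Qbound}
|Q(z)-q_k(z)|\leq C_d\norm z^k\int_0^\infty\frac{\nn(t)}{t^{k+1}}dt
\end{equation}
and $\log|\Phi(z)e^{-Q(z)}|\leq\eta_k(\norm z)$, where
$$
\eta_1(r)=C_d\int_0^\infty\frac{\nn(2rs)}{(1+s)^2}ds,\qquad
\eta_2(r)=\norm{q_1}r+C_d\int_0^\infty\frac{\nn(6rs)}{s^2(1+s)}ds .
$$
Moreover, $\eta_k(r)=o(r^k)$.
\end{lemma}

\begin{proof}
The last assertion follows from dominated convergence in the variable $t=rs$.
The function $\nu(z)=\frac1{2\pi}\int_0^{2\pi}\log|\Phi(e^{i\theta}z)|d\theta$
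is plurisubharmonic and nonnegative, and its spherical means are $\nn(r)$.
Comparing its means on $B(z,\norm z)\subset B(0,2\norm z)$ gives
$\nu(z)\leq4^d\nn(2\norm z)$.

For a unit vector $\xi\in\C^d$, let $\zeta_j$ be the zeros of
$\zeta\mapsto\Phi(\zeta\xi)$, and let $n(t)$ be their counting function. By
Jensen's formula, $\nu(r\xi)=\int_0^rn(t)\frac{dt}t$, so that
$n(t)\leq\nu(et\xi)\leq4^d\nn(6t)$. Hence $\sum|\zeta_j|^{-k}$ is at most
$C_d\int_0^\infty\nn(t)t^{-k-1}dt$, and its tails are small uniformly in
$\xi$. Define
$$
Q(\zeta\xi)=\zeta^k\Bigl(q_k(\xi)+\frac1k\sum_j\zeta_j^{-k}\Bigr).
$$
This is a well-defined function on $\C^d$. It is continuous by Hurwitz's
theorem, and it satisfies (\ref{Qbound}). By Hadamard's theorem in one
variable, $\Phi(\zeta\xi)e^{-Q(\zeta\xi)}$ equals
$$
\prod_j\Bigl(1-\frac\zeta{\zeta_j}\Bigr)\quad\mbox{if }k=1,\qquad
e^{q_1(\xi)\zeta}\prod_j\Bigl(1-\frac\zeta{\zeta_j}\Bigr)e^{\zeta/\zeta_j}
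\quad\mbox{if }k=2 .
$$
We have $\log|(1-w)e^w|\leq2\min(|w|,|w|^2)$, and
\begin{align*}
\sum_j\log\Bigl(1+\frac r{|\zeta_j|}\Bigr)
&=\int_0^\infty\frac{\nu(rs\xi)}{(1+s)^2}ds,\\
\sum_j\min\Bigl(\frac r{|\zeta_j|},\frac{r^2}{|\zeta_j|^2}\Bigr)
&\leq4\int_0^\infty\frac{n(rs)}{s^2(1+s)}ds .
\end{align*}
Therefore $\log|\Phi(z)|-\Re Q(z)\leq\eta_k(\norm z)$.

It remains to see that $Q$ is a polynomial. It has mean $0$ on balls centered
at $0$, so (\ref{blow}) applies to $\log|\Phi|-\Re Q$. Thus the continuous
function $\Re Q$ is the $L^1_{loc}$ limit of $r^{-k}\log|\Phi(rz)|$, and is
plurisubharmonic. So is $-\Re Q(z)=\Re Q(e^{i\pi/k}z)$. Being pluriharmonic
and homogeneous of degree $k$, $\Re Q$ is the real part of a holomorphic
homogeneous polynomial of degree $k$. Replacing $z$ by $e^{i\pi/(2k)}z$ shows
that the imaginary parts agree as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deep}]
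Let $f\neq0$.

\step{First}{We have $\omega(t)=o(t)$ and
$\int_1^\infty\Omega(t)t^{-2}dt<\infty$.}

Let $\beta(t)$ be the measure of
$\{\lambda\in[\lambda_0,1):\log^+K_f(\lambda)>\sqrt t\}$. It tends to $0$, and
$$
\int_1^\infty\beta(t)\frac{\log t}tdt
=2\int_{\lambda_0}^1(\log^+\log^+K_f)^2d\lambda<\infty .
$$
For large $t$, the interval $[1-\beta(t)-\frac1t,1)$ contains a $\lambda$ with
$\log^+K_f(\lambda)\leq\sqrt t$. So $\omega(t)\leq\sqrt t+2\pi t\beta(t)+2\pi$.
We conclude with the identity
$\int_1^\infty\Omega(t)t^{-2}dt=\int_1^\infty\omega(t)t^{-2}\log t\,dt$.
\hfill$\diamond$

\step{Second}{The Bargmann transform
$$
F(z)=\bb f(z)=e^{-\frac\pi2\scal{z,z}}\int_{\R^d}f(x)
e^{-\pi\norm x^2+2\pi\scal{x,z}}dx
$$
satisfies, for all $a,b,b'\in\R^d$,
\begin{equation}\label{key}
\log|F(a+ib)|+\log|F(-iU(a+ib'))|
\leq\omega(\norm a^2)+\tfrac\pi2(\norm b^2+\norm{b'}^2).
\end{equation}}

Recall that $F$ is entire and nonzero, that
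$|F(z)|\leq\norm f_{L^2}e^{\frac\pi2\norm z^2}$, and that
$\bb\widehat f(z)=F(-iz)$. The exponential of the left side of (\ref{key}) is
therefore at most
$$
e^{-\pi\norm a^2+\frac\pi2(\norm b^2+\norm{b'}^2)}
\iint|f(x)\widehat f(y)|e^{-\pi(\norm x^2+\norm y^2)+2\pi\scal{Ux+y,Ua}}dxdy .
$$
Put $p=Ux+y$. Then $\norm x^2+\norm y^2+2\lambda\scal{Ux,y}\geq\lambda\norm p^2$
and $2\scal{p,Ua}-\lambda\norm p^2\leq\norm a^2/\lambda$. So the integral is
at most $K_f(\lambda)e^{\pi\norm a^2/\lambda}$. As
$\frac1\lambda-1\leq2(1-\lambda)$ for $\lambda\geq\frac12$, taking the infimum
in $\lambda$ gives (\ref{key}).\hfill$\diamond$

\medskip
For $0\leq\delta\leq1$, define
$$
\Phi_\delta(z)=\int_{\R^d}f(x)e^{-\pi\delta\norm x^2+2\pi\scal{x,z}}dx .
$$
By Lemma \ref{moments}, these are nonzero entire functions, and
$\Phi_\delta\to\Phi_0$ locally uniformly as $\delta\to0$. For $\delta>0$, the
dilate $f_\delta(x)=\delta^{-d/4}f(x/\sqrt\delta)$ satisfies
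\begin{equation}\label{dilate}
K_{f_\delta}=K_f,\qquad
\bb f_\delta(z)=\delta^{d/4}e^{-\frac\pi2\scal{z,z}}\Phi_\delta(\sqrt\delta z).
\end{equation}
Let $m_\delta(z_0,r)$ denote the mean of $\log|\Phi_\delta|$ on the sphere of
$\C^d$ with center $z_0$ and radius $r$.

\step{Third}{For $0<\delta\leq1$ and $r>0$,
\begin{equation}\label{mean}
m_\delta(0,r)\leq\tfrac d4\log\tfrac1\delta+24\,\Omega(r^2/\delta).
\end{equation}}

We average with respect to the Haar probability measure of $O(d)$:
$$
v(z)=\int_{O(d)}\bigl(\log|F(gz)|+\log|F(igz)|\bigr)dg .
$$
This function is plurisubharmonic. Apply (\ref{key}) with $b'=b$ at the point
$g(a+ib)$ and integrate in $g$. Since $-U\in O(d)$, we obtain
$v(a+ib)\leq\omega(\norm a^2)+\pi\norm b^2$. Since $-I\in O(d)$, we also have
$v(iz)=v(z)$, so the same bound holds with $a$ and $b$ exchanged. Lemma
\ref{PL} gives $v(z)\leq48\,\Omega(\norm z^2)$. The mean of $\log|F|$ on the
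sphere $\norm z=r$ is half that of $v$, hence at most $24\,\Omega(r^2)$. The
same holds for $\bb f_\delta$. As $\Re\scal{z,z}$ has mean $0$, (\ref{mean})
follows from (\ref{dilate}).\hfill$\diamond$

\step{Fourth}{For $0<\delta\leq1$, we have
$\Phi_\delta(z)=G_\delta(z)e^{\pi\scal{S_\delta z,z}}$ with $G_\delta\in\ee$
and $S_\delta$ a complex symmetric matrix. Moreover, $\delta S_\delta\to0$ as
$\delta\to0$.}

Choose $z_0$ with $\Phi_\delta(z_0)\neq0$. Put $R=1+\norm{z_0}$ and
$\nn_\delta(r)=m_\delta(z_0,r)-\log|\Phi_\delta(z_0)|$. Let $\Lambda$ be such
that $\log|\Phi_\delta|\leq\Lambda$ on $B(0,2R)$ and
$\log|\Phi_\delta(z_0)|\geq-\Lambda$. We claim that, with $L$ depending only
on $d$ and $\Lambda$,
\begin{equation}\label{count}
\nn_\delta(r)\leq L\bigl(\log\tfrac e\delta+\Omega(r^2/\delta)\bigr).
\end{equation}
For $r\leq R$ we have $\nn_\delta(r)\leq2\Lambda$. For $r\geq R$, let $\mu$ be
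the suitably normalized Riesz measure of $\log|\Phi_\delta|$. Since
$B(z_0,t)\subset B(0,2t)$ for $t\geq R$,
$$
m_\delta(z_0,r)-m_\delta(z_0,R)=\int_R^r\frac{\mu(B(z_0,t))}{t^{2d-1}}dt
\leq4^{d-1}\bigl(m_\delta(0,2r)-m_\delta(0,2R)\bigr).
$$
The Poisson kernel of $B(0,2R)$ at $z_0$ is at least some $c_d>0$, so that
$c_d(\Lambda-m_\delta(0,2R))\leq\Lambda-\log|\Phi_\delta(z_0)|\leq2\Lambda$.
This bounds $m_\delta(0,2R)$ from below, and (\ref{count}) follows from
(\ref{mean}).

By (\ref{count}) and the first step, Lemma \ref{hadamard} applies with $k=2$
to $\Phi_\delta(z_0+z)/\Phi_\delta(z_0)$. We write the resulting form as
$Q(z)=\pi\scal{S_\delta z,z}$. Translating back changes $Q$ by an affine
function, whose exponential is absorbed in $G_\delta$.

Now fix $z_0$ and $r_0>0$ such that $\Phi_0$ has no zero in the closed ball
$\overline B(z_0,r_0)$. For small $\delta$, the same is true of $\Phi_\delta$,
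so $\nn_\delta=0$ on $[0,r_0]$. Also $\Lambda$ and the Taylor term $q_2$ stay
bounded as $\delta\to0$. Then (\ref{Qbound}) and (\ref{count}) give
$$
\norm{S_\delta}\leq C\log\frac e\delta
+\frac C\delta\int_{r_0^2/\delta}^\infty\frac{\Omega(t)}{t^2}dt
=o\Bigl(\frac1\delta\Bigr),
$$
as required.\hfill$\diamond$

\step{Fifth}{The matrix $S_\delta$ is real, commutes with $U$, and
$0\leq S_\delta\leq\delta^{-1}I$.}

By (\ref{dilate}), $\bb f_\delta(z)=G(z)e^{\frac\pi2\scal{Tz,z}}$ with
$G\in\ee$ and $T=2\delta S_\delta-I$. Write (\ref{key}) for $f_\delta$ at
$(ra,rb,rb')$, divide by $r^2$ and let $r\to\infty$. Using (\ref{blow}) and
$\omega(t)=o(t)$, we get
$$
\Re\scal{T(a+ib),a+ib}-\Re\scal{TU(a+ib'),U(a+ib')}\leq\norm b^2+\norm{b'}^2
$$
almost everywhere on $\R^{3d}$, hence everywhere. Let $T=T_1+iT_2$ with $T_1$,
$T_2$ real. Taking $b=b'=0$ shows that the symmetric matrix $T_1-U^{-1}T_1U$
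is negative semidefinite. Its trace is $0$, so it vanishes. Taking only $b'=0$
then gives $-\scal{T_1b,b}-2\scal{T_2a,b}\leq\norm b^2$ for all $a$ and $b$,
so $T_2=0$. Finally, the bound $|\bb f_\delta(z)|\leq Ce^{\frac\pi2\norm z^2}$
and (\ref{blow}) give $\Re\scal{Tz,z}\leq\norm z^2$, that is,
$-I\leq T\leq I$.\hfill$\diamond$

\step{Sixth}{All eigenvalues of $S_1$ lie in the open interval $(0,1)$.}

By the fourth step, we can fix $\delta<1$ such that $\norm{\delta S_\delta}<1$.
Put $t=1-\delta$. Since $\Phi_\delta(-iy)$ is the Fourier transform of
$f(x)e^{-\pi\delta\norm x^2}$,
$$
\Phi_1(-iy)=t^{-d/2}\int_{\R^d}G_\delta(-iu)e^{-\pi\scal{S_\delta u,u}}
e^{-\pi\norm{y-u}^2/t}du .
$$
Formula (\ref{gauss}) with $Z=S_\delta+t^{-1}I$, and the uniqueness of the
quadratic form, give $S_1=S_\delta(I+tS_\delta)^{-1}$. If $0\leq s<1/\delta$,
then $s/(1+ts)<1$. So the eigenvalues of the matrix $T=2S_1-I$ attached to
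$\bb f$ are less than $1$.

The function $\widehat f$ satisfies (\ref{loglog}) with $-U^{-1}$ in place of
$U$. As $\bb\widehat f(z)=F(-iz)$, the matrix attached to it is $-T$. So the
eigenvalues of $-T$ are less than $1$ too.\hfill$\diamond$

\medskip
We can now conclude. By Fourier inversion and (\ref{gauss}),
\begin{equation}\label{invert}
f(x)e^{-\pi\norm x^2}=\int_{\R^d}G_1(-iy)e^{-\pi\scal{S_1y,y}+2i\pi\scal{x,y}}dy
=P(x)e^{-\pi\scal{S_1^{-1}x,x}}
\end{equation}
with $P\in\ee$. The matrix $A=S_1^{-1}-I$ is real symmetric positive definite
and commutes with $U$.

Under the additional assumption, $\Omega$ obeys the same bound as $\omega$. By
(\ref{count}), $\nn_1(r)$ is $O(r^\rho)$, or $O(\log r)$ if $\rho=0$. If
$1<\rho<2$, then $\eta_2(r)=O(r^\rho)$ in Lemma \ref{hadamard}. If $\rho<1$,
then $\eta_2(r)=O(r)$. In that case we apply the lemma again, with $k=1$,
after dividing by $e^Q$, which does not change $\nn_1$. This time $\eta_1(r)$
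is $O(r^\rho)$, or $O(\log r)$ if $\rho=0$. In all cases, $G_1$ is an element
of $\ee_\rho$ times the exponential of a linear form. By (\ref{invert}), so is
$P$.
\end{proof}

Theorem \ref{thB} is contained in Proposition \ref{deep}.

\begin{proof}[Proof of Theorem \ref{thA}]
Sufficiency is Proposition \ref{elem}$(ii)$. Conversely, let $f\neq0$, and
assume that the integral $J$ in (\ref{oneside}) is finite. Put
$w=1+\norm x+\norm y$ and $k=(N+1)/(1-\lambda)$. By H\"older's inequality, the
bound $w^k\leq k^ke^w$ and Lemma \ref{moments},
$$
K_f(\lambda)\leq J^\lambda\Bigl(\iint|f(x)\widehat f(y)|w^kdxdy\Bigr)^{1-\lambda}
\leq C(1-\lambda)^{-N-1}.
$$
So (\ref{loglog}) holds, and the choice $\lambda=1-1/t$ gives
$\omega(t)=O(\log t)$. By Proposition \ref{deep}, $f$ has the form considered
in Proposition \ref{elem}, with $\rho=0$. Part $(i)$ of that proposition gives
$b=-Uc$, and part $(ii)$ bounds the degree.
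\end{proof}

Let us indicate the origin of the ingredients. The scheme of bounding a
product such as $F(z)F(-iz)$, and then factoring $F$, comes from
\cite{Ho,BDJ}. The use of the Bargmann transform is due to Demange \cite{De},
and the second step, for $U=I$ and $b=b'$, is essentially in \cite{GT}. In
these works the two-sided hypothesis makes the product a polynomial, which it
is not for the functions (\ref{form}) with $c\neq0$. The averaging in the
third step replaces that argument. The dilations in the fourth and sixth steps
rule out degenerate Gaussians, a difficulty which is absent when $G_1$ is a
polynomial.

\section{Applications to other weights.}\label{appl}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $f$ be of the form (\ref{form}), and keep the notation of (\ref{ident}),
where now $\eta=0$. By (\ref{square}),
$$
\scal{Ax,x}+\scal{A^{-1}y,y}-2\lambda\scal{Ux,y}
\geq\lambda\scal{A^{-1}t,t}+(1-\lambda)\scal{Ax,x}.
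$$
Let $W(x)=(1+\norm x)^{2n}$ if $P$ has degree $n$, and
$W(x)=e^{C\norm x^\rho}$ if $P\in\ee_\rho$. Integrating in $t$, we get for
$\lambda\geq\frac12$
$$
K_f(\lambda)\leq C\int_{\R^d}W(x)e^{-\pi(1-\lambda)\scal{Ax,x}}dx .
$$
This gives the stated growth in both cases.

For the converse, let $f\neq0$. Both hypotheses imply (\ref{loglog}), and by
the definition of $\omega$,
\begin{equation}\label{trunc}
\iint_{\norm x+\norm y\leq R}|f(x)\widehat f(y)|e^{2\pi\scal{Ux,y}}dxdy
\leq e^{\omega(R^2)}.
\end{equation}
In case $(i)$, the right side is $O(R^N)$. So (\ref{oneside}) holds with every
exponent $N'>N$, and Theorem \ref{thA} applies. In case $(ii)$, the choice
$1-\lambda=t^{\rho/2-1}$ gives $\omega(t)=O(t^{\rho/2})$, and we use
Proposition \ref{deep}. If $\rho>1$, then $P_1e^\ell\in\ee_\rho$ and we take
$c=0$. If $\rho<1$, then (\ref{trunc}) allows us to apply Proposition
\ref{elem}$(i)$, which identifies $\ell$.
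\end{proof}

The next statement follows from \cite{BDJ} when $\varphi$ is even. Theorem
\ref{thA} removes this restriction.

\begin{corollary}
Let $\varphi$ be a convex function on $\R^d$ with
$\varphi(x)/\norm x\to+\infty$, and let
$\varphi^*(y)=\sup_x(\scal{x,y}-\varphi(x))$. Let $N\geq0$, and let
$f\in L^2(\R^d)$ satisfy
$$
\int_{\R^d}\frac{|f(x)|e^{2\pi\varphi(x)}}{(1+\norm x)^N}dx<+\infty
\quad\mbox{and}\quad
\int_{\R^d}\frac{|\widehat f(y)|e^{2\pi\varphi^*(y)}}{(1+\norm y)^N}dy<+\infty .
$$
Then $f$ has the form (\ref{form}), with $U=I$ and $P$ a polynomial of degree
$<N-\frac d2$.
\end{corollary}

\begin{proof}
Since $\scal{x,y}\leq\varphi(x)+\varphi^*(y)$, Condition (\ref{oneside}) holds
with exponent $2N$.
\end{proof}

\section{Optimality of the log-log condition.}\label{opt}

We construct $f$ from its Mellin transform, written as a Gamma factor times an
entire function $\Theta$. This representation is used in \cite{He,Ga} to prove
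uniqueness. Here we give $\Theta$ real zeros $-t_n$, so sparse and regular
that $\Theta(z)\Theta(-z)$ stays small, yet with $\sum1/t_n=\infty$.

\begin{proof}[Proof of Theorem \ref{thC}]
Let $\eps(t)$ be the measure of $\{\lambda\in(0,1):\log M(\lambda)\geq t\}$.
This function is nonincreasing, at most $1$, and tends to $0$. Moreover,
\begin{equation}\label{eps}
\int_1^\infty\eps(t)\frac{\log t}tdt=\infty,\qquad
t\eps(t)\leq(1-\lambda)t+\log M(\lambda).
\end{equation}
The first property is the hypothesis on $M$. For the second, note that
$\eps(t)\leq1-\lambda$ when $\log M(\lambda)<t$.

The function
$$
\chi(s)=\int_0^s\log|1-u^{-2}|du=s\log|1-s^{-2}|+\log\Bigl|\frac{1+s}{1-s}\Bigr|
$$
is continuous, is $O(s\log\frac1s)$ at $0$, and is $O(1/s)$ at infinity. So
$c_0=\int_0^\infty|\chi(s)|\frac{ds}s$ is finite. We fix
$\kappa=(2c_0+8\pi^2)^{-1}$.

\step{First}{There is a continuous nonincreasing function
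$g:[0,\infty)\to(0,1]$, constant on $[0,1]$ and $C^1$ on $[1,\infty)$, such
that
\begin{equation}\label{dens}
\int_1^\infty\frac{g(t)}tdt=\infty,\qquad
\max\bigl(g(t)^2,-tg'(t)\bigr)\leq\kappa\,\eps(t^2)\quad(t>1).
\end{equation}}

We use a classical Riccati argument for the equation $w''=Vw$ (compare
\cite[Chapter XI]{Ha}). For $\tau\geq0$, let
$V(\tau)=\kappa\int_\tau^{\tau+1}\eps(e^{2s})ds$. This function is continuous,
positive and nonincreasing, with $V(\tau)\leq\kappa\eps(e^{2\tau})$ and
$\int_0^\infty\tau V(\tau)d\tau=\infty$.

Solve $p'=p^2-V$ backwards from $p(\tau_0)=0$. Since $V$ is nonincreasing, the
solution stays between $0$ and $\sqrt V$ on $[0,\tau_0]$. It increases with
$\tau_0$, and its limit $p$ is a solution on $[0,\infty)$ with
$0\leq p\leq\sqrt V$. Hence $0\leq-p'\leq V$. The function
$w(\tau)=\exp(-\int_0^\tau p)$ satisfies $w''=Vw$ and $w'\to0$, so that
$$
1\geq-\int_0^\infty w'(\tau)d\tau=\int_0^\infty\tau V(\tau)w(\tau)d\tau .
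$$
This forces $w\to0$, that is, $\int_0^\infty p=\infty$. We take
$g(t)=p(\log^+t)$.\hfill$\diamond$

\medskip
Define $t_n$ by $\int_1^{t_n}g=n$, for $n\geq1$. Then $n/t_n\to0$, because
$g\to0$, and $\sum1/t_n=\infty$ by (\ref{dens}). Set
$$
\Theta(z)=\prod_{n\geq1}\Bigl(1+\frac z{t_n}\Bigr)e^{-z/t_n}.
$$

\step{Second}{For $\sigma\geq4$ and $u,v\in\R$,
\begin{equation}\label{prod}
\log|\Theta(\sigma+iu)\Theta(-\sigma-iv)|
\leq c_0\kappa\sigma\eps(\sigma)+C\sqrt\sigma\log\sigma+\theta_\sigma(|u|+|v|),
\end{equation}
where $\theta_\sigma=\pi\sqrt{\kappa\eps(\sigma)}+C/\sqrt\sigma$.}

Put $h=1+|u|+|v|$, $z=\sigma+ih$ and $\psi(t)=\log|1-z^2/t^2|$. The
exponential factors cancel in modulus, so the left side is at most
$\sum\psi(t_n)$. We have
$\psi'(t)=\Re\bigl(\frac1{t-z}+\frac1{t+z}-\frac2t\bigr)$. Cutting at $t=2|z|$
and using $h\geq1$, we find $\int_1^\infty|\psi'|\leq C\log|z|$. The counting
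function of $(t_n)$ differs from $\int_1^tg$ by at most $1$, and $\psi\geq0$
on $(0,1)$. An integration by parts therefore gives
$$
\sum_n\psi(t_n)\leq\Pi(z)+C\Bigl(\log\sigma+\frac h\sigma\Bigr),\qquad
\Pi(z)=\int_0^\infty\log\Bigl|1-\frac{z^2}{t^2}\Bigr|g(t)dt .
$$
By (\ref{dens}), $g(t)^2$ and $-tg'(t)$ are at most $\kappa\eps(\sigma)$ for
$t\geq\sqrt\sigma$, and at most $1$ elsewhere. Using
$\int_\R\log(1+h^2/t^2)dt=2\pi h$ for $|t|\geq\sqrt\sigma$, and
$\log(1+x^2)\leq|x|$ for $|t|\leq\sqrt\sigma$, we get
$$
\Pi(z)-\Pi(\sigma)=\frac12\int_\R\log\Bigl(1+\frac{h^2}{(\sigma-t)^2}\Bigr)g(|t|)dt
\leq\pi h\sqrt{\kappa\eps(\sigma)}+\frac{2h}{\sqrt\sigma}.
$$
A second integration by parts, with the same splitting, yields
$$
\Pi(\sigma)=-\sigma\int_1^\infty\chi(t/\sigma)g'(t)dt
\leq c_0\kappa\sigma\eps(\sigma)+\sigma\int_0^{1/\sqrt\sigma}|\chi(s)|\frac{ds}s .
$$
The last term is $O(\sqrt\sigma\log\sigma)$, and (\ref{prod}) follows.
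\hfill$\diamond$

\step{Third}{For $x\neq0$, the integrals
\begin{equation}\label{mellin}
f_\pm(x)=\int_\R\Gamma\bigl(\tfrac d4+z\bigr)\Theta(\pm z)
\bigl(\pi\norm x^2\bigr)^{-\frac d4-z}du,\qquad z=\sigma+iu,
\end{equation}
do not depend on $\sigma>-\frac d4$. They define nonzero functions in
$L^1\cap L^2$, and $\widehat{f_+}=f_-$.}

For $s>0$, we have
$|\Gamma(s+iu)|^2=\Gamma(s)^2\prod_{n\geq0}(1+u^2/(s+n)^2)^{-1}$. We compare
the logarithm of the product with an integral, and use $\log(1+x)\geq x/2$ on
$[0,1]$. This gives
$|\Gamma(s+iu)|\leq\Gamma(s)\exp\bigl(-\frac14\min(u^2/s,|u|)\bigr)$. In
particular,
\begin{equation}\label{gamma}
\int_\R|\Gamma(s+iu)|e^{\theta|u|}du\leq Cs\,\Gamma(s)e^{\theta^2s}
\qquad(s\geq1,\ 0\leq\theta\leq\tfrac18).
\end{equation}
If $|\sigma|\leq R$ and $t_n\geq2R$, the $n$-th factor of $\Theta(\sigma+iu)$
has modulus at most $(1+4u^2/t_n^2)^{1/2}$. As $n/t_n\to0$, it follows that
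$|\Theta(\sigma+iu)|\leq C_Re^{|u|/8}$ for $|\sigma|\leq R$.

So the integrals converge, and the line of integration can be moved. Then
$|f_\pm(x)|\leq C_\sigma\norm x^{-d/2-2\sigma}$ for every $\sigma>-\frac d4$,
and $f_\pm\in L^1\cap L^2$. These functions are nonzero because the Mellin
transform is injective. Finally, for $\sigma=0$, the Fourier transform of the
tempered distribution $\Gamma(\frac d4+z)(\pi\norm x^2)^{-\frac d4-z}$ is
obtained by changing $z$ into $-z$. Testing against Schwartz functions and
using Fubini's theorem, we get $\widehat{f_+}=f_-$.\hfill$\diamond$

\step{Fourth}{A small multiple of $f=f_+$ has the required properties.}

For $\sigma\geq0$, we have
$|\Theta(\sigma+iu)|\leq\Theta(\sigma)|\Theta(iu)|\leq C\Theta(\sigma)e^{|u|/8}$.
Take $\sigma=\pi\norm x^2-\frac d4$ in (\ref{mellin}). By (\ref{gamma}) and
Stirling's formula, $|f(x)|\leq C\Theta(\sigma)$ for large $x$. In the series
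$$
\frac{\log\Theta(\sigma)}\sigma
=\sum_n\Bigl(\frac{\log(1+\sigma/t_n)}\sigma-\frac1{t_n}\Bigr),
$$
each term is negative and tends to $-1/t_n$ as $\sigma\to\infty$. So the sum
tends to $-\infty$, and $f$ decays faster than every Gaussian. If $f$ were as
in Theorem \ref{thB}, then $\widehat f$ would have Gaussian decay by
(\ref{gauss}), and Hardy's theorem would give $f=0$.

Now put $s=\pi\norm x\norm y$, and take $\sigma=s-\frac d4$ in both $f_+(x)$
and $f_-(y)$. There is $s_0$ such that $\sigma\geq4$ and
$\theta_\sigma\leq\frac18$ for $s\geq s_0$. For such $s$, (\ref{prod}) and
(\ref{gamma}) give
$$
|f(x)\widehat f(y)|\leq Cs^{2-2s}\Gamma(s)^2
\exp\bigl(2\theta_\sigma^2s+c_0\kappa\sigma\eps(\sigma)
+C\sqrt\sigma\log\sigma\bigr).
$$
Here $2\theta_\sigma^2s\leq4\pi^2\kappa\sigma\eps(\sigma)+C$, and
$(c_0+4\pi^2)\kappa=\frac12$. By Stirling's formula and (\ref{eps}),
\begin{align*}
s^{d+1}|f(x)\widehat f(y)|e^{2\lambda s}
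&\leq C\exp\bigl(-2(1-\lambda)s+\tfrac12\sigma\eps(\sigma)+s^{2/3}\bigr)\\
&\leq CM(\lambda)^{1/2}\exp\bigl(s^{2/3}-(1-\lambda)s\bigr)\leq CM(\lambda),
\end{align*}
since $s^{2/3}-(1-\lambda)s\leq\frac4{27}(1-\lambda)^{-2}$. The constant does
not depend on $\lambda$.

Let $\pi R_0^2=s_0$. The function $s^{-d-1}$ is integrable on
$\{\norm x\geq R_0,\ \norm y\geq R_0\}$, so this region contributes at most
$CM(\lambda)$. The last estimate, together with $f,\widehat f\in L^1$, also
shows that Lemma \ref{moments} applies with $N=2d+1$. On the remaining region,
$\norm x\norm y\leq R_0(\norm x+\norm y)$, so its contribution is bounded
independently of $\lambda$. Multiplying $f$ by a small constant finishes the
proof.
\end{proof}

\end{document}
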